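\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Complementary complexes with a non-zero cup product are homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} A simplicial complex is complementary if it
equals its Alexander dual. We prove that if a complementary complex
has a non-zero cup product over a field $\FF$, then it is an
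$\FF$-homology manifold of even dimension $d$, with $3d/2+3$ vertices
and the cohomology ring of a projective plane. No local hypothesis is
made, not even purity. It follows that every complex attaining the
Arnoux--Marin vertex bound for a product of two classes is a homology
manifold. For instance, a 15-vertex complex in which two classes of
degree 4 have a non-zero product is a combinatorial 8-manifold, and a
27-vertex complex with the integral cohomology ring of the Cayley
plane is a topological 16-manifold. We also prove, in all dimensions,
the two conjectures of Bagchi and Datta for those complementary weak
pseudomanifolds which have at least one non-singular vertex or a
singular set of small dimension.
}

\section{Introduction and results}

In this paper a {\em simplicial complex} is a finite family $K$ of
finite sets which is closed under taking subsets. Its members,
including the empty set, are its {\em faces}, and the maximal ones are
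its {\em facets}. We write $V(K)$ for its vertex set, $|K|$ for its
geometric carrier, $K[B]$ for the subcomplex induced on $B\subseteq
V(K)$, and $\Lk(\sigma)$ for the link of a face $\sigma$. The complex
is {\em $k$-neighbourly} if any $k$ of its vertices form a face.

A {\em weak pseudomanifold} of dimension $d\geq 1$ is a complex whose
facets all have dimension $d$ and whose $(d-1)$-faces each lie in
exactly two facets. A {\em combinatorial $d$-manifold} is a complex
whose vertex links are {\em combinatorial $(d-1)$-spheres}, i.e., are
pl homeomorphic to the boundary of a $d$-simplex. Let $R$ be $\ZZ$ or
a field. An {\em $R$-homology $d$-manifold} is a complex in which the
link of each non-empty face $\sigma$ has the reduced $R$-homology of
the sphere of dimension $d-\#\sigma$. Here the sphere of dimension
$-1$ is $\{\emptyset\}$.

The subject begins with the following result of Brehm and K\"uhnel
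\cite{bk1}. Its analogue for homology manifolds is due to Novik
\cite{no}.

\begin{prop}\label{pbk}
An $n$-vertex combinatorial $d$-manifold which is not a combinatorial
sphere has $n\geq 3d/2+3$. Equality forces $d\in\{2,4,8,16\}$, and the
manifold is then `like a projective plane' in the sense of Eells and
Kuiper.
\end{prop}

Equality occurs in all four dimensions. For $d=2$ and $d=4$ the only
examples are the well known complexes $\RR P^{\,2}_6$ and $\CC
P^{\,2}_9$. For $d=8$ the first examples were found in \cite{bk2}, and
Gorodkov \cite{go} showed that they triangulate the quaternionic
projective plane. For $d=16$, Gaifullin \cite{ga1} has constructed
more than $10^{103}$ examples.

\begin{defn}{\rm
A simplicial complex $K$ is {\em complementary} (or satisfies {\em
complementarity}) if, for every $A\subseteq V(K)$, exactly one of $A$
and $V(K)\setminus A$ is a face. We say that $K$ {\em has a non-zero
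cup product} over a field $\FF$ if $xy\neq 0$ for two classes $x,y\in
H^*(K;\FF)$ of positive degrees.}
\end{defn}

Arnoux and Marin \cite[\S\,20]{am} found that the vertex bound has a
cohomological source, and that it holds for arbitrary complexes.

\begin{prop}\label{pam}
Suppose that $H^*(K;\ZZ_2)$ contains a subring $\ZZ_2[x]/(x^3)$, where
$x$ has even degree $m$. Then $K$ has at least $3m+3$ vertices. If it
has exactly $3m+3$, then it is complementary.
\end{prop}

In the opposite direction, Datta \cite{d1} proved:

\begin{prop}\label{pda}
A complementary combinatorial $d$-manifold has $3d/2+3$ vertices, and
$d\in\{2,4,8,16\}$.
\end{prop}

One would like to know how much of the manifold hypothesis is needed
here, and whether it is in fact a consequence of complementarity and
something much weaker. Datta \cite{d2} and Bagchi and Datta \cite{bd1}
answered this for weak pseudomanifolds with small parameters. The last
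case, $(n,d)=(12,6)$, is the main result of \cite{bd1}.

\begin{prop}\label{pbd}
An $n$-vertex $d$-dimensional complementary weak pseudomanifold with
$d\leq 6$ or $n\leq d+6$ is $\RR P^{\,2}_6$ or $\CC P^{\,2}_9$.
\end{prop}

For an arbitrary $n$-vertex $d$-dimensional complementary weak
pseudomanifold $M$, two conjectures are made in \cite{bd1}.

\begin{conj}\label{c1}
The dimension $d$ is even and $n=3d/2+3$.
\end{conj}

\begin{conj}\label{c2}
The Euler characteristic of $M$ is $1$ if $d\equiv 2 \pmod 4$, and is
$3$ if $d\equiv 0 \pmod 4$.
\end{conj}

Our main result assumes nothing about the local structure of the
complex. One non-zero cup product determines the homology of all the
links.

\begin{theo}\label{t1}
Let $K$ be an $n$-vertex $d$-dimensional complementary simplicial
complex with a non-zero cup product over a field $\FF$. Then $d$ is
even, $n=3d/2+3$, and $K$ is a $(d/2+1)$-neighbourly $\FF$-homology
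$d$-manifold with
$$
H^*(K;\FF)\cong\FF[x]/(x^3),\qquad \deg x=d/2 .
$$
If $\FF$ has characteristic $2$, then $d\in\{2,4,8,16\}$.
\end{theo}

This gives the structure of the extremal complexes in Proposition
\ref{pam}, over every field.

\begin{theo}\label{t2}
Let $K$ be any $n$-vertex simplicial complex. Suppose that $xy\neq 0$,
where $x\in H^i(K;\FF)$, $y\in H^j(K;\FF)$ and $0<i\leq j$. Then
$n\geq i+2j+3$. If equality holds, then $i=j$ and $K$ is a
complementary $\FF$-homology $2j$-manifold, with all the properties
listed in Theorem $\ref{t1}$.
\end{theo}

The inequality is known (see \cite{am, gmp}), and our derivation of
complementarity adapts the argument of Arnoux and Marin. What is new
is that $K$ is a homology manifold with the stated cohomology ring. In
particular, over $\ZZ_2$ the bound is attained by some simplicial
complex if and only if $i=j\in\{1,2,4,8\}$. In the classical cases we
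get genuine manifolds.

\begin{theo}\label{t3}
Let $K$ be as in Theorem $\ref{t1}$, or as in the case of equality in
Theorem $\ref{t2}$, and let $d=\dim K$.
\begin{enumerate}
\item[$(a)$] If $d\leq 8$, then $K$ is a combinatorial manifold and
$d\in\{2,4,8\}$.
\item[$(b)$] Suppose that the product of two integral classes of
positive degrees takes the value $1$ on some integral cycle. Then
$|K|$ is a closed topological manifold and $d\in\{4,8,16\}$.
\end{enumerate}
\end{theo}

Thus, if a complex with at most 27 vertices has the integral
cohomology ring of the Cayley plane, then it triangulates a closed
16-manifold.

\begin{remark}{\rm
Gaifullin \cite{ga2, ga3}, referring to \cite[\S\,20, Conjecture
0]{am}, conjectures that a $(3d/2+3)$-vertex $\ZZ$-homology
$d$-manifold which is not a homology sphere is a combinatorial
manifold. This is known for $d=2,4$, and \cite{ga3} proves it for
$d=8$ when there are more than three automorphisms. Theorem
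\ref{t3}\,$(a)$ includes the whole case $d=8$. For the passage from
homology manifolds to combinatorial manifolds, however, we only apply
a theorem of Bagchi and Datta (Proposition \ref{psph} below) to the
links. The main step here is the passage from arbitrary complexes to
homology manifolds.}
\end{remark}

We now return to Conjectures \ref{c1} and \ref{c2}.

\begin{defn}{\rm
Let $M$ be a $d$-dimensional weak pseudomanifold. A non-empty set
$C\subseteq V(M)$ is {\em regular} if, for every face $\sigma\supseteq
C$, the link of $\sigma$ has the reduced $\ZZ_2$-homology of the
sphere of dimension $d-\#\sigma$. Otherwise $C$ is {\em singular}.
Facets and non-faces are regular. The singular sets, together with
$\emptyset$, form a subcomplex $\mathrm{Sing}(M)$.}
\end{defn}

\begin{theo}\label{t4}
For an $n$-vertex $d$-dimensional complementary weak pseudomanifold
$M$, the following are equivalent.
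\begin{enumerate}
\item[$(a)$] $M$ has a non-zero cup product over $\ZZ_2$.
\item[$(b)$] At least one vertex of $M$ is regular.
\item[$(c)$] $\dim\mathrm{Sing}(M)\leq\min\{d/2-1,\ n/3-2\}$.
\item[$(d)$] $M$ is a $\ZZ_2$-homology manifold.
\end{enumerate}
If they hold, then $d\in\{2,4,8,16\}$ and $M$ satisfies Conjectures
$\ref{c1}$ and $\ref{c2}$.
\end{theo}

\begin{remark}{\rm
Since $n\geq d+3$, condition $(c)$ holds whenever
$\dim\mathrm{Sing}(M)\leq d/3-1$. For $(n,d)=(12,6)$ it says that all
tetrahedra are regular, which is Lemma 4.5 of \cite{bd1}. So that
lemma already excludes these parameters.}
\end{remark}

We do not prove the two conjectures in full. Our results show that in
a counterexample every vertex is singular, the singular set violates
$(c)$, and there is no non-zero cup product over any field. We also do
not decide whether the 16-manifolds in Theorem \ref{t3} are
combinatorial, or whether they are homeomorphic to the Cayley plane.
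The next example shows that a proof of Conjecture \ref{c1} has to be
sensitive to a single facet.

\begin{eg}{\rm
Take the join of $\RR P^{\,2}_6$ with the boundary of a tetrahedron,
and add all the subsets of $U=V(\RR P^{\,2}_6)$ as faces. The result
is a pure 5-dimensional complementary complex on 10 vertices. Each
4-face lies in exactly two facets, except for the six 4-faces of the
facet $U$, which lie in one.}
\end{eg}

The proofs use the ordered partitions $(A,B,C)$ of the vertex set into
three parts. To each we attach the homology of $\Lk(A)[B]$. A cycle of
a complementary complex defines maps which rotate the three parts, and
three rotations give an endomorphism. When $B$ is a single vertex this
endomorphism is a cup product, and exact sequences carry its
invertibility to all other partitions. The rotation was suggested by
Yanagawa's theorem \cite{ya} that, for squarefree modules, the cube of
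the composite of Alexander duality and the dualizing functor is a
translation (see also \cite{fl}). We do not use that theorem; all the
maps are written down explicitly.

\section{Preliminaries and definitions.}

Fix a field $\FF$ and a finite set $V$. We write $A+v$ for
$A\cup\{v\}$ when $v\notin A$. For $B\subseteq V$, let $\Lambda(B)$ be
the exterior algebra over $\FF$ generated by the elements of $B$. Its
grading will be called the {\em weight}. For $v\in V$, let $\pa_v$ be
the antiderivation of $\Lambda(V)$ with $\pa_v v=1$ and $\pa_v w=0$
for $w\in V\setminus\{v\}$. These operators anticommute and have
square zero. Put $\pa=\sum_v\pa_v$. For $S\subseteq V$, let $e_S$ be
the product of the elements of $S$ and let $\pa_S$ be the composite of
the $\pa_v$, $v\in S$, each taken in some fixed order.

For a complex $L$ of subsets of $V$, the span $\Ch(L)$ of the
$e_\sigma$, $\sigma\in L$, with differential $\pa$, is the augmented
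chain complex of $L$. Let $H(L)$ be its total homology. The part of
$H(L)$ of weight $k$ is $\widetilde H_{k-1}(L;\FF)$. Thus
$H(\{\emptyset\})=\FF\cdot 1$, while $H(L)=0$ if $L$ is a cone or is
the {\em void} complex, which has no faces at all.

All chains and classes are taken to be homogeneous. A sign $\pm$ in a
formula depends only on the given sets and on the weights of the
chains, and not on the chains themselves. Note that $\pa(b\beta)=\beta$
for any cycle $\beta$ and any $b\in V$, and that
\begin{equation}\label{ebb}
(b-b')\beta=\pa(b'b\beta)\qquad\mbox{for any cycle $\beta$ and any }
b,b'\in V.
\end{equation}

If $L$ is a complex of subsets of $B$, its {\em Alexander dual in $B$}
is $L^*=\{\tau\subseteq B: B\setminus\tau\notin L\}$. We need
combinatorial Alexander duality (see \cite{bt}) in an explicit form.

\begin{lemma}\label{lalex}
Let $L$ be a complex of subsets of $B$ and let $b\in B$. The formula
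$\langle\beta,\beta'\rangle=\pa_B(b\beta\beta')$ defines a perfect
pairing $H(L)\times H(L^*)\to\FF$, independent of $b$. It pairs weight
$k$ with weight $\#B-1-k$.
\end{lemma}

\pf The form $(\alpha,\alpha')\mapsto\pa_B(\alpha\alpha')$ on
$\Lambda(B)$ is perfect, and $\Ch(L^*)$ is the annihilator of
$\Ch(L)$. Since $\pa_B\pa=0$ on $\Lambda(B)$, the operator $\pa$ is
self-adjoint up to sign. Hence $H(L^*)$ is dual to the homology of
$\Lambda(B)/\Ch(L)$. As $\Lambda(B)$ is acyclic, the connecting map
identifies this homology with $H(L)$, and its inverse is $\beta\mapsto
b\beta$. The independence of $b$ follows from (\ref{ebb}). \epf

Let $K$ be a complex with vertex set $V$, where $\#V=n$, and let $K^*$
be its dual in $V$. So $K$ is complementary if and only if $K=K^*$.
For a cycle $z\in\Ch(K)$ of weight $k$ and a vertex $a$, define a
cochain of degree $n-2-k$ by
$$
u_{z,a}(\gamma)=\pa_V(a\gamma z).
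$$
Applying $\pa_V$ to $\pa(a\gamma z)=\gamma z-a(\pa\gamma)z$, we get
\begin{equation}\label{eu}
u_{z,a}(\pa\gamma)=\pa_V(\gamma z)\qquad\mbox{for all }\gamma\in\Lambda(V).
\end{equation}
The right side vanishes for $\gamma\in\Ch(K^*)$, so $u_{z,a}$ is a
cocycle on $K^*$. By Lemma \ref{lalex}, its class $u_z\in\widetilde
H^{\,n-2-k}(K^*;\FF)$ does not depend on $a$, and every reduced
cohomology class of $K^*$ is of this form.

The next lemma is the usual Lusternik--Schnirelmann argument, used in
this setting in \cite{am}.

\begin{lemma}\label{lcover}
Let $V(K)=A\sqcup B$, and let $x,y\in H^*(K;\FF)$ have positive
degrees. If $x$ vanishes on $K[A]$ and $y$ vanishes on $K[B]$, then
$xy=0$. Consequently, if $xy\neq 0$, then both $x$ and $y$ are
non-zero on $K[V(K)\setminus F]$ for every face $F$, and $K\subseteq
K^*$.
\end{lemma}

\pf The open sets $U_1=|K|\setminus|K[B]|$ and
$U_2=|K|\setminus|K[A]|$ cover $|K|$. They deformation retract onto
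$|K[A]|$ and $|K[B]|$ respectively. So $x$ and $y$ lift to
$H^*(|K|,U_1)$ and $H^*(|K|,U_2)$, and $xy$ lifts to $H^*(|K|,U_1\cup
U_2)=0$. The rest follows because classes of positive degree vanish on
a simplex. \epf

We shall also use the following four results.

\begin{prop}\label{padams}{\rm (Adams \cite{ad})}
If a finite complex has $\ZZ_2$-cohomology ring $\ZZ_2[x]/(x^3)$, then
$\deg x\in\{1,2,4,8\}$.
\end{prop}

\begin{prop}\label{pwalk}{\rm (Walkup \cite{wa})}
A connected combinatorial $3$-manifold with at most $10$ vertices is a
combinatorial sphere or triangulates an $S^{\,2}$-bundle over
$S^{\,1}$.
\end{prop}

\begin{prop}\label{psph}{\rm (Bagchi and Datta \cite[Corollary 3]{bd2})}
A combinatorial $\ell$-manifold with at most $\ell+8$ vertices and
with the $\ZZ_2$-homology of $S^{\,\ell}$ is a combinatorial sphere.
\end{prop}

\begin{prop}\label{pedw}{\rm (Edwards \cite{ed}; see also \cite{gs})}
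Let $K$ be a $\ZZ$-homology manifold of dimension at least $5$ whose
vertex links are simply connected. Then $|K|$ is a topological
manifold.
\end{prop}

\section{Rotations of a complementary complex.}

In this section $K$ is a complementary complex with vertex set $V$,
and $n=\#V$. In particular, no two faces of $K$ cover $V$. A {\em
partition} means an ordered triple $(A,B,C)$ of disjoint sets with
union $V$. It is {\em proper} if all three sets are non-empty. For
disjoint $A,B\subseteq V$, put
$$
K(A,B)=\{\tau\subseteq B: A\cup\tau\in K\},\qquad X(A,B)=H(K(A,B)).
$$
Thus $K(A,B)$ is the restriction of $\Lk(A)$ to $B$ if $A\in K$, and
is void otherwise. Complexes of this kind, and their behaviour under
Alexander duality, are familiar from the study of polyhedral products
(see, e.g., \cite{zh}).

\begin{lemma}\label{lbasic}
\begin{enumerate}
\item[$(a)$] If $(A,B,C)$ is a partition with $B\neq\emptyset$, then
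$K(C,B)$ is the Alexander dual of $K(A,B)$ in $B$. Hence $X(A,B)$ and
$X(C,B)$ are dual vector spaces.
\item[$(b)$] For a partition $(A,\{b\},C)$, we have
$X(A,\{b\})=\FF\cdot 1$ if $A$ and $C$ are both faces, and
$X(A,\{b\})=0$ otherwise.
\item[$(c)$] For disjoint $A,B$ and $v\notin A\cup B$, there is a long
exact sequence
$$
\cdots\longrightarrow X(A+v,B)\stackrel{\iota}{\longrightarrow}X(A,B)
\stackrel{\kappa}{\longrightarrow}X(A,B+v)
\stackrel{\pa_v}{\longrightarrow}X(A+v,B)\longrightarrow\cdots
$$
in which $\iota$ and $\kappa$ are induced by inclusions.
\end{enumerate}
\end{lemma}

\pf For $\tau\subseteq B$, the sets $A\cup(B\setminus\tau)$ and
$C\cup\tau$ are complementary. With Lemma \ref{lalex}, this gives
$(a)$. The complex $K(A,\{b\})$ is void if $A\notin K$, and is a point
if $A+b\in K$, i.e., if $C\notin K$. Otherwise it is $\{\emptyset\}$.
This gives $(b)$. For $(c)$, take the homology sequence of
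$$
0\longrightarrow\Ch(K(A,B))\longrightarrow\Ch(K(A,B+v))
\stackrel{\pa_v}{\longrightarrow}\Ch(K(A+v,B))\longrightarrow 0 .
$$
A cycle $\beta$ of $K(A+v,B)$ lifts to $v\beta$, and
$\pa(v\beta)=\beta$. So the connecting map is $\iota$. \epf

\begin{defn}{\rm
Let $z\in\Ch(K)$ be a cycle, let $(A,B,C)$ be a partition with
$B\neq\emptyset$, and let $b\in B$. For a cycle $\beta$ of $K(A,B)$,
put
$$
\rho_z(\beta)=\pa_{B\cup C}(b\beta z).
$$
We call $\rho_z$ the {\em rotation} defined by $z$.}
\end{defn}

\begin{lemma}\label{lrho}
The rotation induces a linear map $\rho_z\colon X(A,B)\to X(C,A)$
which does not depend on $b$. If $z$ has weight $k$, this map changes
weights by $k+1-n+\#A$.
\end{lemma}

\pf Let $\tau\subseteq B$ and $\sigma\in K$, and suppose that
$\pa_{B\cup C}(e_\tau e_\sigma)\neq 0$. Then $\tau\cup\sigma\supseteq
B\cup C$, and this chain equals $e_{\sigma\cap A}$ or its negative.
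Since $\sigma\supseteq C$, we have $\sigma\cap A\in K(C,A)$. Since
$A\cup\tau$ and $\sigma$ cover $V$, we have $\tau\notin K(A,B)$.
Therefore
\begin{align}
\pa_{B\cup C}(\gamma z)&\in\Ch(K(C,A))&&\mbox{for all }\gamma\in\Lambda(B),\label{ein}\\
\pa_{B\cup C}(\gamma z)&=0&&\mbox{for all }\gamma\in\Ch(K(A,B)).\label{ezero}
\end{align}
By (\ref{ein}), $\rho_z(\beta)$ is a chain of $K(C,A)$. Its boundary
is $\pm\pa_{B\cup C}(\beta z)$, which is zero by (\ref{ezero}).

Suppose that $\beta=\pa\gamma$ with $\gamma\in\Ch(K(A,B))$. Then
$b\beta z=\gamma z-\pa(b\gamma z)$. By (\ref{ezero}),
$\rho_z(\beta)=\pm\pa\,\pa_{B\cup C}(b\gamma z)$, and by (\ref{ein})
this is a boundary in $K(C,A)$. Similarly, by (\ref{ebb}), replacing
$b$ by $b'\in B$ changes $\rho_z(\beta)$ by the boundary
$\pm\pa\,\pa_{B\cup C}(b'b\beta z)$. The statement about weights is
immediate from the formula. \epf

\begin{lemma}\label{lnat}
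Let $V=A\sqcup B\sqcup C\sqcup\{v\}$ with $B\neq\emptyset$. The
following diagram, whose vertical maps are the rotations $\rho_z$,
commutes up to sign.
$$
\begin{array}{ccccccc}
X(A+v,B)&\stackrel{\iota}{\longrightarrow}&X(A,B)&
\stackrel{\kappa}{\longrightarrow}&X(A,B+v)&
\stackrel{\pa_v}{\longrightarrow}&X(A+v,B)\\[1mm]
\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\[1mm]
X(C,A+v)&\stackrel{\pa_v}{\longrightarrow}&X(C+v,A)&
\stackrel{\iota}{\longrightarrow}&X(C,A)&
\stackrel{\kappa}{\longrightarrow}&X(C,A+v)
\end{array}
$$
\end{lemma}

\pf The first three vertical maps belong to the partitions
$(A+v,B,C)$, $(A,B,C+v)$ and $(A,B+v,C)$. Use the same $b\in B$ for
all of them. The first is given by $\beta\mapsto\pa_{B\cup C}(b\beta
z)$. Both the second and the third are given by
$\beta\mapsto\pm\pa_v\pa_{B\cup C}(b\beta z)$. So the first two
squares commute up to sign already on cycles.

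For the third square, let $\beta$ be a cycle of $K(A,B+v)$. Since
$\pa_v$ is an antiderivation,
$$
\pa_v\pa_{B\cup C}(b\beta z)=\pm\pa_{B\cup C}\bigl(b(\pa_v\beta)z\bigr)\pm\omega,
\qquad\mbox{where }\ \omega=\pa_{B\cup C}(b\beta\,\pa_vz).
$$
Up to sign, the left side represents $\kappa\rho_z(\beta)$, and the
first term on the right represents $\rho_z(\pa_v\beta)$. Both are
cycles, and hence so is $\omega$. Every monomial of $\omega$ comes
from a face $\sigma\supseteq C+v$ of $K$, and its set of vertices is
$\sigma\cap A$ or $(\sigma\cap A)+v$. Thus $\omega$ is a chain of the
cone with apex $v$ over $K(C+v,A)$. This cone is a subcomplex of
$K(C,A+v)$. So $\omega$ is zero in $X(C,A+v)$. \epf

Now fix three cycles $z_1,z_2,z_3$ of $K$. For each proper partition
$(A,B,C)$, let $\theta$ be the composite
$$
X(A,B)\stackrel{\rho_{z_1}}{\longrightarrow}X(C,A)
\stackrel{\rho_{z_2}}{\longrightarrow}X(B,C)
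\stackrel{\rho_{z_3}}{\longrightarrow}X(A,B).
$$

\begin{lemma}\label{lreduce}
Suppose that $\theta$ is bijective for every proper partition with
$\#B=1$. Then it is bijective for every proper partition. The same
holds with `nilpotent' in place of `bijective'.
\end{lemma}

\pf We use induction on the size of the middle part. Consider a
partition $(A,B+v,C)$ with $A$, $B$, $C$ non-empty. By induction, the
assertion holds for $(A+v,B,C)$ and $(A,B,C+v)$, that is, on
$X(A+v,B)$ and $X(A,B)$.

The lower row in Lemma \ref{lnat} is the sequence of Lemma
\ref{lbasic}\,$(c)$ for the pair $C,A$. We may therefore apply Lemma
\ref{lnat} three times, permuting $A,B,C$ cyclically. It follows that
$\theta$ commutes up to sign with the maps $\iota,\kappa,\pa_v$ of the
upper row. In the bijective case the five lemma completes the proof.

In the nilpotent case, choose $N$ such that $\theta^N=0$ on $X(A+v,B)$
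and on $X(A,B)$. For $\xi\in X(A,B+v)$ we have
$\pa_v\theta^N\xi=\pm\theta^N\pa_v\xi=0$. Hence
$\theta^N\xi=\kappa\eta$ for some $\eta\in X(A,B)$, and
$\theta^{2N}\xi=\pm\kappa\theta^N\eta=0$. \epf

Since $K=K^*$, the classes $u_z$ of Section 2 are classes of $K$
itself.

\begin{lemma}\label{lcup}
Suppose that $u_{z_1}$ and $u_{z_3}$ have degrees $p,q>0$ and that
$z_2$ is a $(p+q)$-dimensional cycle. Let $(A,\{b\},C)$ be a proper
partition with $A,C\in K$. Then, on $X(A,\{b\})=\FF\cdot1$,
$$
\theta(1)=\pm(u_{z_1}u_{z_3})(z_2).
$$
\end{lemma}

\pf Choose $a\in A$ and $c\in C$, and put $f=u_{z_1,a}$ and
$g=u_{z_3,c}$. By complementarity, no face contains $C+b$ or $A+b$.
This has two consequences. First, $\pa_Cz_1\in\Lambda(A)$ and
$\pa_Az_3\in\Lambda(C)$. Secondly, $f$ vanishes on the subsets of $A$
and $g$ vanishes on the subsets of $C$. For $P\subseteq A$ and
$Q\subseteq C$, the definitions give
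\begin{equation}\label{efg}
f(e_Pb)=\pm\pa_A\bigl(a(\pa_Cz_1)e_P\bigr),\qquad
g(be_Q)=\pm\pa_C\bigl(c\,e_Q\,\pa_Az_3\bigr).
\end{equation}
These scalars are zero unless $\#P=p$ and $\#Q=q$ respectively. So the
signs may be taken to be independent of $P$ and $Q$.

Write $\pa_bz_2=\sum\lambda_{PQ}\,e_Pe_Q$, summed over $P\subseteq A$
and $Q\subseteq C$. Using (\ref{efg}), we compute the three rotations
in turn:
\begin{align*}
\rho_{z_1}(1)&=\pa_{C+b}(bz_1)=\pm\pa_Cz_1,\\
\rho_{z_2}\rho_{z_1}(1)&=\pm\pa_A\bigl(a(\pa_Cz_1)\,\pa_bz_2\bigr)
=\pm\sum\lambda_{PQ}\,f(e_Pb)\,e_Q,\\
\theta(1)&=\pm\sum\lambda_{PQ}\,f(e_Pb)\,\pa_C(c\,e_Q\,\pa_Az_3)
=\pm\sum\lambda_{PQ}\,f(e_Pb)\,g(be_Q).
\end{align*}

On the other hand, order $V$ so that $A$ comes first, then $b$, then
$C$. On a face $v_0<\cdots<v_{p+q}$, the cup product of $f$ and $g$
has the value $f(v_0\cdots v_p)\,g(v_p\cdots v_{p+q})$. The first
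factor is zero if $v_p\in A$, and the second is zero if $v_p\in C$. So
only the oriented faces $e_Pbe_Q$ with $\#P=p$ and $\#Q=q$ contribute.
The coefficient of such a face in $z_2$ is $(-1)^p\lambda_{PQ}$. Hence
$(u_{z_1}u_{z_3})(z_2)=(-1)^p\sum\lambda_{PQ}\,f(e_Pb)\,g(be_Q)$. \epf

\section{Complexes with a non-zero cup product.}

In the next three lemmas, $K$ is an $n$-vertex $d$-dimensional
complementary complex on $V$, and $x,y\in H^*(K;\FF)$ are classes of
positive degrees with $xy\neq0$.

\begin{lemma}\label{lpure}
All facets of $K$ have dimension $d$, both $x$ and $y$ have degree
$m=n-d-3$, and $K$ is $(m+1)$-neighbourly.
\end{lemma}

\pf Let $F$ be any facet and put $E=V\setminus F$. By complementarity,
$E$ is a minimal non-face. So $K[E]$ is a sphere of dimension $\#E-2$.
By Lemma \ref{lcover}, $x$ and $y$ are non-zero on this sphere. Hence
$\deg x=\deg y=n-\#F-2$, and in particular $\#F$ does not depend on
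$F$. Finally, the complement of a set of $m+1$ vertices has $d+2$
elements and so is not a face. \epf

\begin{lemma}\label{ldim}
For every proper partition $(A,B,C)$, we have $\dim X(A,B)=\dim
X(A,C)$.
\end{lemma}

\pf Choose cycles $z_1,z_3$ with $x=u_{z_1}$ and $y=u_{z_3}$, and a
cycle $z_2$ with $(xy)(z_2)\neq0$. By Lemmas \ref{lbasic}\,$(b)$ and
\ref{lcup}, $\theta$ is bijective whenever the middle part is a single
vertex. By Lemma \ref{lreduce}, it is bijective for all proper
partitions. So $\rho_{z_1}$ is injective for all proper partitions,
and
$$
\dim X(A,B)\leq\dim X(C,A)\leq\dim X(B,C)\leq\dim X(A,B).
$$
These dimensions are therefore equal. By Lemma \ref{lbasic}\,$(a)$,
$\dim X(B,C)=\dim X(A,C)$. \epf

\begin{lemma}\label{lman}
$K$ is an $\FF$-homology $d$-manifold.
\end{lemma}

\pf Let $A$ be a non-empty face. We show by downward induction on
$\#A$ that $H(\Lk(A))$ is one-dimensional, of weight $d+1-\#A$. If $A$
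is a facet, then $\Lk(A)=\{\emptyset\}$, and $\#A=d+1$ by Lemma
\ref{lpure}.

Otherwise choose $c$ with $A+c\in K$, and put $B=V\setminus(A+c)$. As
$V\notin K$, the partition $(A,B,\{c\})$ is proper. The complex
$K(A,\{c\})$ is a point, so $X(A,\{c\})=0$. By Lemma \ref{ldim},
$X(A,B)=0$. Now Lemma \ref{lbasic}\,$(c)$ shows that
$$
\pa_c\colon H(\Lk(A))=X(A,B+c)\longrightarrow X(A+c,B)=H(\Lk(A+c))
$$
is an isomorphism. It lowers weights by one, which completes the
induction. \epf

\noindent{\bf Proof of Theorem \ref{t1}.} In view of Lemmas
\ref{lpure} and \ref{lman}, it remains to find $d$ and the cohomology
ring. Let $v$ be a vertex and $B=V\setminus\{v\}$. By Lemma
\ref{lman}, $X(\{v\},B)=H(\Lk(v))$ is one-dimensional, of weight $d$.
By Lemmas \ref{lalex} and \ref{lbasic}\,$(a)$, $X(\emptyset,B)$ is
one-dimensional, of weight $n-2-d=m+1$. The exact sequence
$$
X(\emptyset,B)\stackrel{\kappa}{\longrightarrow}H(K)
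\stackrel{\pa_v}{\longrightarrow}X(\{v\},B)
$$
shows that the reduced homology of $K$ has total dimension at most
two, and that it vanishes outside the dimensions $m$ and $d$. But $x$
and $xy$ are non-zero classes of degrees $m>0$ and $2m$. So $d=2m$,
$n=3m+3$, and $1,x,xy$ is a basis of $H^*(K;\FF)$. In particular, $y$
is a multiple of $x$ and the ring is $\FF[x]/(x^3)$.

If $\FF$ has characteristic 2, then
$H^*(K;\FF)=H^*(K;\ZZ_2)\otimes\FF$. So $K$ has a non-zero cup product
over $\ZZ_2$, and the above applies over $\ZZ_2$ as well. Proposition
\ref{padams} gives $m\in\{1,2,4,8\}$. \epf

In the next proof the class $u_z$ plays the part of the counting
cocycle of Arnoux and Marin (see \cite{am}, and the account in
\cite{de}).

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.} Choose an
$(i+j)$-dimensional cycle $z$ with $(xy)(z)\neq0$, and a face $F$
which occurs in $z$. Put $V=V(K)$ and $E=V\setminus F$. By Lemma
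\ref{lcover}, $K\subseteq K^*$, and $x$ and $y$ are both non-zero on
$K[E]$. A complex with non-zero cohomology in degree $j>0$ has at
least $j+2$ vertices, with equality only for the boundary of a
$(j+1)$-simplex. So $n=\#F+\#E\geq i+2j+3$.

Suppose that equality holds. Then $K[E]$ is the boundary of a
$(j+1)$-simplex, and hence $i=j$. The class $u_z$ of $K^*$ has degree
$n-2-(2j+1)=j$. Let $u$ be its restriction to $K$. By (\ref{eu}),
$u(\pa e_E)$ is, up to sign, the coefficient of $F$ in $z$. So $u$
spans $H^j(K[E];\FF)$, and there are scalars $\lambda,\mu$ such that
$x-\lambda u$ and $y-\mu u$ vanish on $K[E]$. Every class of positive
degree vanishes on $K[F]$. Lemma \ref{lcover} therefore gives
$(x-\lambda u)y=0$ and $u(y-\mu u)=0$, whence $xy=\lambda\mu u^2$.

Thus $u^2\neq0$, and so $u_z^2\neq0$ in $H^*(K^*;\FF)$. Applying Lemma
\ref{lcover} to $K^*$, we get $K^*\subseteq K^{**}=K$. Hence $K$ is
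complementary and Theorem \ref{t1} applies. Since $n=3j+3$, its
dimension is $2j$. \epf

\begin{lemma}\label{lsmall}
Let $L$ be a combinatorial $\ell$-manifold with at most $\ell+7$
vertices, where $\ell\geq1$. If $L$ has the homology of $S^{\,\ell}$
over some field $\FF$, then $L$ is a combinatorial sphere.
\end{lemma}

\pf This is clear for $\ell\leq2$. For $\ell=3$ it follows from
Proposition \ref{pwalk}, since an $S^{\,2}$-bundle over $S^{\,1}$ has
non-zero first homology over every field. Let $\ell\geq4$. By
Proposition \ref{psph}, it is enough to show that $L$ has the
$\ZZ_2$-homology of a sphere. We may therefore assume that the
characteristic of $\FF$ is not 2. Then $L$ is connected and
orientable, and $H_k(L;\ZZ)$ is finite for $0<k<\ell$.

Let $Y$ be the subcomplex induced on the complement of a facet
$\sigma$. Its carrier is a deformation retract of
$|L|\setminus|\sigma|$, so $H_k(Y;\ZZ)\cong H_k(L;\ZZ)$ for
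$k\leq\ell-2$. Since $Y$ has at most six vertices, we may form its
dual $Y^*$ in a six-element set. Integral Alexander duality \cite{bt}
gives $\widetilde H_k(Y;\ZZ)\cong\widetilde H^{\,3-k}(Y^*;\ZZ)$, and
the latter group is torsion-free for $k\geq2$. Hence $H_k(L;\ZZ)=0$
for $2\leq k\leq\ell-2$. By Poincar\'e duality, $H_{\ell-1}(L;\ZZ)$ is
torsion-free, and $H_1(L;\ZZ)$ has the same torsion as
$H_{\ell-2}(L;\ZZ)$. So these two groups vanish as well, and $L$ is an
integral homology sphere. \epf

\noindent{\bf Proof of Theorem \ref{t3}.} $(a)$ Here $n=3d/2+3\leq
d+7$. So an $\ell$-dimensional link of a non-empty face has at most
$\ell+7$ vertices. By Theorem \ref{t1}, it has the $\FF$-homology of
$S^{\,\ell}$. We claim that it is a combinatorial sphere. This is
clear for $\ell=0$. For $\ell\geq1$ the link is a combinatorial
manifold by induction on $\ell$, and Lemma \ref{lsmall} applies. Thus
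$K$ is a combinatorial manifold. It is not a sphere, so
$d\in\{2,4,8\}$ by Proposition \ref{pbk}.

$(b)$ The given product is non-zero over every field. By Theorem
\ref{t1}, $K$ is a homology manifold over every field, and hence over
$\ZZ$. The field $\ZZ_2$ gives $d\in\{2,4,8,16\}$. Over $\mathbb{Q}$
there is a class of degree $d/2$ with non-zero square, so $d\neq2$.
For $d\leq8$ we use $(a)$. If $d=16$ then $K$ is 9-neighbourly. So
each vertex link is 8-neighbourly and hence simply connected. The
result now follows from Proposition \ref{pedw}. \epf

\section{Complementary weak pseudomanifolds.}

In this section $M$ is an $n$-vertex $d$-dimensional complementary
weak pseudomanifold on $V$, and $\FF=\ZZ_2$. The sum $z$ of all facets
is a cycle of weight $d+1$. We use Section 3 with $K=M$ and
$z_1=z_2=z_3=z$, and write $\rho$ for $\rho_z$. For any face $C$, the
chain $\pa_Cz$ is the sum of the facets of $\Lk(C)$. It is a non-zero
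cycle of top dimension, and so its class in $H(\Lk(C))$ is non-zero.

\begin{lemma}\label{lnil}
If $\theta$ fails to be nilpotent for some proper partition, then $M$
has a non-zero cup product over $\ZZ_2$.
\end{lemma}

\pf By Lemma \ref{lreduce}, $\theta$ is non-zero on $X(A,\{b\})$ for
some proper partition $(A,\{b\},C)$. By Lemma \ref{lbasic}\,$(b)$, $A$
and $C$ are faces and this space lies in weight zero. By Lemma
\ref{lrho}, $\theta$ changes weights by $3(d+2-n)+n=3d+6-2n$. So
$2n=3d+6$, and $u_z$ has degree $n-d-3=d/2>0$. Lemma \ref{lcup} now
gives $u_z^2(z)=\theta(1)\neq0$. \epf

The next lemma is a form of Alexander duality in the homology sphere
$\Lk(C)$.

\begin{lemma}\label{lreg}
Let $(A,B,C)$ be a partition in which $B\neq\emptyset$ and $C$ is
regular. Then $\rho\colon X(A,B)\to X(C,A)$ is an isomorphism.
\end{lemma}

\pf We use induction on $\#A$. First let $A=\emptyset$. By Lemma
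\ref{lbasic}\,$(a)$, $X(\emptyset,B)$ is dual to $X(C,B)$. If $C$ is
not a face, then $X(C,B)$ and $X(C,\emptyset)$ are both zero, and
there is nothing to prove. If $C$ is a face, then
$X(C,\emptyset)=\ZZ_2$, and by regularity $X(C,B)=H(\Lk(C))$ is
spanned by $\pa_Cz$. Moreover,
$$
\rho(\beta)=\pa_B(b\beta\,\pa_Cz)=\langle\beta,\pa_Cz\rangle .
$$
So $\rho$ is an isomorphism by Lemma \ref{lalex}.

Now consider a partition $(A+v,B,C)$ with $C$ regular. The set $C+v$
is also regular. By induction, the rotations for $(A,B,C+v)$ and
$(A,B+v,C)$ are isomorphisms. Lemma \ref{lnat} and the five lemma give
the same for $(A+v,B,C)$. \epf

\begin{lemma}\label{lvertex}
If $M$ has a regular vertex, then $\theta$ fails to be nilpotent for
some proper partition.
\end{lemma}

\pf Let $b$ be a regular vertex and let $F$ be a facet containing it.
Let $A$ be the other facet containing $F\setminus\{b\}$, so that
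$b\notin A$. Put $C=V\setminus(A+b)$. Then $C$ is a face, because
$A+b$ is not. Also $C\neq\emptyset$, because the faces $A$ and $\{b\}$
do not cover $V$. So $(A,\{b\},C)$ is proper and
$X(A,\{b\})=\ZZ_2\cdot1$.

Since $C+b$ is not a face, $X(C,A)=H(\Lk(C))$, and the first rotation
sends $1$ to the non-zero class $\pa_Cz$. The other two rotations
belong to the partitions $(C,A,\{b\})$ and $(\{b\},C,A)$. Their last
parts are regular, so they are isomorphisms by Lemma \ref{lreg}. Hence
$\theta(1)=1$. \epf

\begin{lemma}\label{lbalance}
Let $t\geq1$ be an integer with $3t\leq n$ and $2t\leq d+2$. Suppose
that every set of at least $t$ vertices is regular. Then there is a
partition $(A,B,C)$ with $X(A,B)\neq0$ in which each part has at least
$t$ elements.
\end{lemma}

\pf Consider the partitions $(A,B,C)$ with $\#A\geq t$, $\#C\geq t$
and $X(A,B)\neq0$. There is at least one: take $B=\emptyset$ and let
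$A$ be a face with $t$ vertices. Choose such a partition with $\#B$ as
large as possible, and suppose that $\#B<t$. Then $W=A\cup C$ has at
least $n-t+1\geq2t+1$ elements.

Let ${\cal A}$ be the family of subsets $A'$ of $W$ with
$t\leq\#A'\leq\#W-t$. If $A'$ and $A'+v$ both belong to ${\cal A}$,
then $X(A',B+v)=0$ by the maximality of $\#B$. By Lemma
\ref{lbasic}\,$(c)$, it follows that $X(A'+v,B)\cong X(A',B)$. At
least two consecutive sizes occur in ${\cal A}$. So any two members of
${\cal A}$ can be joined within ${\cal A}$ by adding or deleting one
element at a time. Since $A\in{\cal A}$, we conclude that
$X(A',B)\neq0$ for all $A'\in{\cal A}$. In particular, every member of
${\cal A}$ is a face.

Thus every subset of $W$ with at most $\#W-t$ elements is a face, and
$$
\#W-t\geq n-2t+1\geq n-d-1 .
$$
The minimal non-faces of $M$ are the complements of its facets, so
they have $n-d-1$ elements. Hence $W$ contains none of them, and $W$
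is a face. It follows that $B\neq\emptyset$ and that $K(C,A)$ is the
full simplex on $A$. So $X(C,A)=0$. As $C$ is regular, Lemma
\ref{lreg} gives $X(A,B)=0$, a contradiction. Therefore $\#B\geq t$.
\epf

\noindent{\bf Proof of Theorem \ref{t4}.} By Theorem \ref{t1}, $(a)$
implies $(d)$. If $(d)$ holds, then $\mathrm{Sing}(M)=\{\emptyset\}$
has dimension $-1$, and so $(b)$ and $(c)$ hold. By Lemmas
\ref{lvertex} and \ref{lnil}, $(b)$ implies $(a)$.

Assume $(c)$, and put $t=\dim\mathrm{Sing}(M)+2$. The hypotheses of
Lemma \ref{lbalance} are satisfied. We obtain a proper partition
$(A,B,C)$ into three regular sets with $X(A,B)\neq0$. By Lemma
\ref{lreg}, each of the three rotations composing $\theta$ is an
isomorphism. So $\theta$ is not nilpotent, and $(a)$ follows from
Lemma \ref{lnil}.

Finally, if $(a)$ holds, then Theorem \ref{t1} gives
$d\in\{2,4,8,16\}$ and $n=3d/2+3$. It also shows that the Euler
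characteristic of $M$ is $2+(-1)^{d/2}$. These are the assertions of
Conjectures \ref{c1} and \ref{c2}. \epf

\end{document}
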